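\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\bar{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\allowdisplaybreaks

\begin{document}

\title[Universality for wild extensions]{Universality in the enumeration of wild extensions of a $p$-adic field}
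\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-adic fields, ramification theory, mass formula, universality}
\subjclass[2020]{11S15, 11S20, 14G15}

\begin{abstract}
We study the number of extensions of a $p$-adic field with a given Galois group and a given discriminant. Extensions without intermediate fields are known to be parametrized by linear algebra. We prove that, as soon as one intermediate field is allowed, the problem contains that of counting the points of an arbitrary variety.

For every variety $X$ over $\F_p$ we construct a transitive group $I$ and integers $b,d$ such that every local field with residue field $\F_q$ of characteristic $p$ has exactly $q^b(q-1)^2|X(\F_q)|$ isomorphism classes of extensions with inertia group $I$ and discriminant exponent $d$. All of them have exactly one intermediate field. We obtain a similar formula when the Galois group is prescribed.

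As consequences, the point count of any variety can be read off from the contribution of a single group to Serre's mass formula, and it is NP-hard to decide whether $\Q_p$ has a Galois extension with given group and discriminant.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a $p$-adic field with residue field $\F_q$. It has finitely many extensions of each degree, and one would like to count them according to their main invariants: the discriminant, the Galois group of the normal closure, and the ramification filtration of that group. Only wildly ramified extensions present a difficulty.

Several parts of this problem have closed answers. Krasner \cite{Kr} and Serre \cite{Se78} counted the extensions of given degree and discriminant. Pauli and Sinclair \cite{PS} refined the count by fixing the ramification polygon, and the resulting families now organize the tables of $p$-adic fields \cite{fam}. Isomorphism classes were counted by Hou and Keating \cite{HK} in special cases and by Monge \cite{Mo} in general. Shafarevich \cite{Sh} and Yamagishi \cite{Ya} counted the Galois extensions whose group is a given $p$-group.

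Much less is known when the group and the discriminant are fixed together. Degree $p$ was settled by Del Corso and Dvornicich \cite{DD} (see also \cite{Da12}), and quartic extensions of $2$-adic fields were treated by Monnet \cite{Mon}. Del Corso, Dvornicich and Monge \cite{DDM} showed that the extensions of degree $p^k$ \emph{without intermediate fields} correspond to the irreducible submodules of an explicit Galois module. In each isotypic component they are therefore counted by the points of a projective space. This gives formulas for each Galois group when $k=2$ \cite{DDM} and when $k$ is prime \cite{Pa}, and Dalawat \cite{Da16} computed the discriminants of these fields. The authors of \cite{DDM} point out that their method does not reach the extensions with exactly one intermediate field.

In this paper we prove that for those extensions, in arbitrary degree, there is no formula of the same kind. The point count of every variety over $\F_p$ occurs. By the Galois group and the inertia group of an extension of degree $n$ we mean those of its normal closure, regarded as subgroups of $S_n$ up to conjugacy.

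\begin{theo}\label{main}
Let $p$ be any prime and let $X$ be a scheme of finite type over $\F_p$. There exist a power $n$ of $p$, transitive groups $I\vartriangleleft G\subseteq S_n$ and integers $b,d\geq0$ such that the following holds for every local field $K$ with residue field $\F_q$, $q=p^f$.
\begin{enumerate}
\item[\rm i)] The extensions of $K$ of degree $n$ with discriminant exponent $d$ and inertia group $I$ form exactly
\[
q^b(q-1)^2\,|X(\F_q)|
\]
isomorphism classes.
\item[\rm ii)] If $f$ is prime to $3(p^2+p+1)$, for instance if $K=\Q_p$, the extensions of $K$ of degree $n$ with discriminant exponent $d$ and Galois group $G$ form exactly
\[
\frac{q^b(q-1)^2}{p-1}\,|X(\F_q)|
\]
isomorphism classes.
\end{enumerate}
Each of these extensions has exactly one intermediate field, and they all induce the same ramification filtration on $I$.
\end{theo}

The data $n,I,G,b,d$ are explicit and do not depend on $K$, which may also have characteristic $p$. By the last assertion, prescribing the whole ramification filtration does not simplify the problem. If $X$ is an ordinary elliptic curve, for example, the number in i) does not agree with a rational function of $q$ along any arithmetic progression of values of $f$.

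We deduce three further statements. The same universality holds for Galois extensions (Corollary \ref{galois}). It holds, with no condition on the discriminant, for the probability that a random Eisenstein polynomial has a given group (Corollary \ref{mass}). Finally, the inverse Galois problem over $\Q_p$ with prescribed discriminant is NP-hard (Corollary \ref{hard}).

Theorem \ref{main} is in the spirit of the universality theorems of Mn\"ev \cite{Mn}, Belkale and Brosnan \cite{BB} and Vakil \cite{Va}. In its method, the closest earlier work is Abrashkin's nilpotent Artin--Schreier theory \cite{Ab}. It expresses bounds on ramification in characteristic $p$ by polynomial equations, and Gundlach and Seguin \cite{GS} used these equations to estimate the number of extensions with a given $p$-group of class two. The shape of the formula in Proposition \ref{break} comes from that theory. We give a direct proof, which includes $p=2$. What is new here is a choice of groups for which the equations are arbitrary, are isolated by the discriminant alone, and describe fields with a single intermediate field over every base.

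\subsection*{The basic idea}
Consider a non-abelian extension of degree $p^3$ of $\Fb((t))$ built on two Artin--Schreier equations, with right-hand sides $xt^{-a}$ and $x't^{-a'}$, $a>a'$. The commutator produces a ramification break at $a+a'/p$, unless a larger break hides it (see \cite{Ab,El}). This break comes with a coefficient, essentially $x^px'$. For a larger group of class two, many pairs $(a,a')$ give the same value of $a+a'/p$, and their coefficients add up. Requiring the last break to be smaller than its generic value thus imposes equations
\[
\sum_{pa+a'=\text{const}}\lambda_{a,a'}\,x_a^p\,x_{a'}=0
\]
on the coefficients of the Artin--Schreier data.

We add a tame inertia group of very large order $m$, which serves three purposes. The exponents $a$ then belong to different tame characters, so the constants $\lambda_{a,a'}$ can be prescribed independently of one another. The two layers of the wild inertia group can be made irreducible, so there is only one intermediate field. And all the breaks are divided by $m$ and become smaller than $1$, where by a theorem of Deligne the Galois theory of $K$ depends only on its residue field.

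Section \ref{prelim} collects what we need on ramification. In Section \ref{equations} we bring the equations of $X$ into the form above, and in Section \ref{groups} we construct the groups. In Section \ref{corr} we match extensions with solutions of the equations, and in Section \ref{count} we count them.

We note that $n$ is exponentially large in terms of the equations of $X$. Our results do not exclude explicit formulas in a fixed small degree, such as $p^2$.

\section{Notation and preliminaries}\label{prelim}

A local field $K$ is a complete discretely valued field with finite residue field $\F_q$, $q=p^f$. All its extensions are assumed to be separable. We write $K^{\ur}$ for the maximal unramified extension, $\Gamma_K=\Gal(K^{\sep}/K)$, and $\Gamma_K^u$ for the ramification groups in the upper numbering, so that $\Gamma_K^0$ is the inertia group.

The Artin conductor of a complex representation $E$ of $\Gamma_K$ with finite image is the integer
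\begin{equation}\label{artin}
\codim E^{\Gamma_K^0}+\int_0^\infty \codim E^{\Gamma_K^u}\,du .
\end{equation}
The discriminant exponent $d(L/K)$ is the conductor of the permutation representation on the $K$-embeddings of $L$ in $K^{\sep}$ \cite[Ch.~VI]{SeLF}. We shall use the first case of Deligne's theorem on close local fields.

\begin{theo}[Deligne \cite{De}]\label{deligne}
If the local fields $K$ and $K'$ have isomorphic residue fields, there is an isomorphism $\Gamma_K/\Gamma_K^1\cong\Gamma_{K'}/\Gamma_{K'}^1$ which respects the filtrations in the upper numbering.
\end{theo}

We also need a way to compute the last break of an extension of $\hat F=\Fb((t))$. Let $v$ be the valuation on an algebraic closure of $\hat F$ with $v(t)=1$. For a rational $\nu>0$ let $D_\nu$ be the disc $v(S)\geq\nu$. A series $\sum b_jS^j$ \emph{converges on} $D_\nu$ if $v(b_j)+j\nu\to\infty$, and we then put $v_\nu(\sum b_jS^j)=\min_j(v(b_j)+j\nu)$.

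The substitution $t\mapsto t(1+S)$ defines a homomorphism $\hat F\to\hat F[[S]]$. If $E/\hat F$ is finite and separable, by Hensel's lemma it extends uniquely to a homomorphism $E\to E[[S]]$, $y\mapsto y(S)$, with $y(0)=y$. The following lemma is a form of the description of ramification by splitting over discs, as in \cite{AS}.

\begin{lemma}\label{taylor}
Let $E/\hat F$ be a non-trivial Galois extension of $p$-power degree, with largest upper break $u$, generated by $y_1,\dots,y_k$. The series $y_1(S),\dots,y_k(S)$ all converge on $D_\nu$ if and only if $\nu>u$.
\end{lemma}

\begin{proof}
The elements $y\in E$ for which $y(S)$ converges on $D_\nu$ form an $\hat F$-subalgebra, hence a subfield. So it is enough to treat a single generator, and we take a uniformizer $s$ of $E$. Write $t=\tau(s)$, where $\tau$ is a power series over $\Fb$, and put $z_\sigma=\sigma(s)/s-1$ for $\sigma\in\Gal(E/\hat F)$. By Weierstrass preparation
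\[
\Theta(Z):=\frac{\tau(s+sZ)}{t}-1=\Theta_0(Z)\prod_\sigma(Z-z_\sigma),\qquad \Theta_0\in\mathcal O_E[[Z]]^\times .
\]
We have $s(S)=s\cdot(1+Z(S))$, where $Z(S)$ is the compositional inverse of $\Theta$.

For $\varepsilon>0$ put $\nu(\varepsilon)=v_\varepsilon(\Theta)=\sum_\sigma\min(\varepsilon,v(z_\sigma))$. This is the value of the Herbrand function of $E/\hat F$ at $[E:\hat F]\,\varepsilon$ \cite[Ch.~IV, \S3, Lemma~3]{SeLF}. Hence $u=\nu(\varepsilon_0)$, where $\varepsilon_0=\max_{\sigma\ne1}v(z_\sigma)$. After rescaling both discs to the unit disc, the reduction of $\Theta\colon D_\varepsilon\to D_{\nu(\varepsilon)}$ is a polynomial whose degree is the number of $\sigma$ with $v(z_\sigma)\geq\varepsilon$.

For $\varepsilon>\varepsilon_0$ this degree is $1$. Then $\Theta$ is an isomorphism of discs, so $Z(S)$ converges on $D_{\nu(\varepsilon)}$ and $v_{\nu(\varepsilon)}(Z)=\varepsilon$. Suppose that $Z(S)$ converged on $D_u$. Letting $\varepsilon$ tend to $\varepsilon_0$ we would get $v_u(Z)\geq\varepsilon_0$, so $Z$ would be a right inverse of $\Theta\colon D_{\varepsilon_0}\to D_u$. On reducing, a polynomial of degree greater than $1$ would have a polynomial right inverse, which is impossible.
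\end{proof}

\section{A normal form for the equations of a variety}\label{equations}

A \emph{weighted system} consists of an integer $h_0\geq1$ and of constants $c_{ij}\in\F_p$ for $0\leq i,j\leq h_0$, not all zero, with $c_{ii}=0$. We associate with it the polynomials
\[
E_h(\xi)=\sum_{pi+j=h}c_{ij}\,\xi_i^p\,\xi_j ,
\]
and call $h$ the weight of $E_h$. A \emph{solution} is a vector $\xi\in\Fb^{\,h_0+1}$ such that
\begin{equation}\label{solution}
\xi_0\neq0,\qquad E_h(\xi)=0\ \text{ for all }h<h_0,\qquad E_{h_0}(\xi)\neq0 .
\end{equation}
A vector $\alpha\in(\Fb^\times)^{h_0+1}$ is \emph{admissible} if, as $(i,j)$ runs over the pairs with $c_{ij}\neq0$, the product $\alpha_i^p\alpha_j$ depends only on $pi+j$.

A weighted system has only one variable and one equation of each weight. This turns out to be no restriction.

\begin{prop}\label{normalform}
Let $X$ be a scheme of finite type over $\F_p$. There exist a weighted system and an integer $b_0\geq0$ such that, for every power $q$ of $p$ and every admissible $\alpha$, the number of solutions with $\alpha_i\xi_i^q=\xi_i$ for all $i$ is
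\[
q^{b_0}(q-1)^2|X(\F_q)| .
\]
\end{prop}

\begin{proof}
We first modify $X$ without changing the numbers $|X(\F_q)|$. Replacing $X$ by the disjoint union of the pieces of an affine stratification, we may assume that it is affine. Introducing new variables, we may assume that it is defined by $z_0=1$ and by quadratic forms in $z_0,z_1,\dots$. For each $\mu$ we add a variable $z'_\mu$ with the equation $(z'_\mu)^pz_0=z_0^pz_\mu$, and we rewrite each monomial $z_\mu z_\nu$ of the quadratic forms as $(z'_\mu)^pz_\nu$. We add one last variable, equal to the sum of all the others, and multiply this linear equation by $z_0^p$. After renaming the variables, $X$ is defined in $\mathbb A^{N+1}$ by
\begin{equation}\label{bilinear}
\eta_0=1,\qquad \sum_{\mu,\nu=0}^N e_{k\mu\nu}\,\eta_\mu^p\,\eta_\nu=0\quad(1\leq k\leq J).
\end{equation}
Here we may assume that for each $k$ some $e_{k\mu\nu}$ is non-zero, and that $e_{10\nu}\neq0$ for all $\nu$.

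Put $D=(p+1)N+1$, $R=JD+1$ and $h_0=p^2(p+2)R$, and write $\xi[j]$ for $\xi_{p^2j}$. For $1\leq j\leq R$, $1\leq k\leq J$ and $0\leq\mu\leq N$ we impose
\begin{align}
\xi_0^p\,\xi_{pj}&=\xi_1^p\,\xi_{p(j-1)},\label{e1}\\
\xi_0^p\,\xi[R]&=\xi_{pR}^p\,\xi_0,\qquad \xi_0^p\,\xi[2R]=\xi_{pR}^p\,\xi[R],\label{e2}\\
\xi_0^p\,\xi[R+kD-p\mu]&=\sum_{\nu=0}^N e_{k\mu\nu}\,\xi_{p(kD-p\mu-\nu)}^p\,\xi[R+\nu],\label{e3}\\
0&=\sum_{\mu=0}^N\xi[R+\mu]^p\,\xi[R+kD-p\mu].\label{e4}
\end{align}
Note that $1\leq kD-p\mu-\nu<R$, and that the integers $R+kD-p\mu$ are distinct and lie strictly between $R+N$ and $2R$. The equations are homogeneous, of respective weights
\[
pj;\qquad p^2R,\ 2p^2R;\qquad p^2(R+kD-p\mu);\qquad p^2\big((p+1)R+kD\big).
\]
These weights are distinct and smaller than $h_0$, and no monomial $\xi_i^p\xi_i$ occurs. We obtain a weighted system by taking these equations as the $E_h$ of the corresponding weights, $E_{h_0}=\xi[R]^p\,\xi[2R]$, and $E_h=0$ for all other $h$. Let $b_0$ be the number of variables which do not appear in \eqref{e1}--\eqref{e4}; we call them idle.

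Let $\xi_0\neq0$ and $s=\xi_1/\xi_0$. Equations \eqref{e1} and \eqref{e2} say that $\xi_i=\xi_0s^i$ for all the indices occurring in them, and then $E_{h_0}\neq0$ means $s\neq0$. In this case write $\xi_i=\xi_0s^i\xi'_i$ for all $i$, and $\eta_\nu=\xi'[R+\nu]$. Then $\eta_0=1$, equation \eqref{e3} becomes $\xi'[R+kD-p\mu]=\sum_\nu e_{k\mu\nu}\eta_\nu$, and \eqref{e4} becomes \eqref{bilinear}. So a solution amounts to a pair $\xi_0,s\in\Fb^\times$, a point $\eta\in X(\Fb)$, and arbitrary values of the idle variables.

Let now $\alpha$ be admissible, and write $\alpha_i=\alpha_0(\alpha_1/\alpha_0)^i\alpha'_i$. The vector $\alpha'$ is admissible and $\alpha'_0=\alpha'_1=1$. Comparing the monomials of \eqref{e1} and \eqref{e2}, we get $\alpha'_i=1$ for the indices occurring there. Equation \eqref{e3} with $(k,\mu)=(1,0)$ gives $\alpha'[R+\nu]=\alpha'[R]=1$ for all $\nu$. For each $k$, equation \eqref{e3} then gives $\alpha'[R+kD-p\mu]=1$ for some $\mu$, and \eqref{e4} gives it for all $\mu$. Thus $\alpha'_i=1$ unless $\xi_i$ is idle.

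The conditions $\alpha_i\xi_i^q=\xi_i$ therefore prescribe $\xi_0^{q-1}$ and $s^{q-1}$, require $\eta\in X(\F_q)$, and leave $q$ choices for each idle variable.
\end{proof}

For the rest of the paper we fix $X$ and a weighted system as in the proposition.

\section{The groups and their ramification}\label{groups}

\subsection{The numerical data}
The integer $p^2+p+1$ is odd, larger than $3$ and not divisible by $9$, so it has a prime factor $\ell>3$. Then $\ell\nmid p-1$, and the exact power $M$ of $\ell$ dividing $p^3-1$ divides $p^2+p+1$. Put $B=pMh_0$ and choose an integer $A>B^2$ with $A\equiv1\pmod{pM}$. Let
\[
a_i=A-pMi\quad(0\leq i\leq h_0),\qquad \gamma=A+\frac Ap-Mh_0 .
\]
Since $A>pB$, we have
\begin{equation}\label{gamma}
A+\frac A{p^2}<\gamma<2A,\qquad a_i+\frac{a_j}p=A+\frac Ap-M(pi+j).
\end{equation}

Choose a power $m$ of $\ell$ with $m>p^2A^2$, and let $\Omega$ be the subgroup of $(\Z/m\Z)^\times$ generated by $p$. As $p^3$ generates the group of classes congruent to $1$ modulo $M$, the group $\Omega$ consists of the classes congruent to $1$, $p$ or $p^2$ modulo $M$. In particular it contains the $a_i$. Its order $r=3m/M$ is odd, so $\Omega$ and $-\Omega$ are disjoint. We put $Q=p^r$, so that $\F_Q$ is generated by the $m$-th roots of unity.

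\begin{lemma}\label{lambda}
There is a unique function $\lambda\colon\Omega\to\F_p$ with $\lambda(pa_i/a_j)=c_{ij}$ for $i\neq j$ which vanishes elsewhere. It has the following properties.
\begin{enumerate}
\item[\rm i)] If $a,a'\in\Omega$ and $\lambda(a/a')\neq0$, then $\lambda(a'/a)=0$ and $a+a'\in-\Omega$.
\item[\rm ii)] Let $a,a'$ be integers in $[1,A]$, prime to $p$, whose classes are in $\Omega$. Then $\lambda(a/a')=0$ and $\lambda(a'/(pa))=0$. If moreover $a+a'/p\geq\gamma$, then $\lambda(pa/a')$ equals $c_{ij}$ when $(a,a')=(a_i,a_j)$, and is zero when $(a,a')$ is not of this form.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y,x',y'$ be integers in $[0,B]$ with $x'\neq y'$, and suppose that $(A-x)(A-y')\equiv(A-x')(A-y)\pmod m$. We claim that $(x,y)=(x',y')$. Since $m>A^2$, the congruence is an equality, so $A(x-y-x'+y')=xy'-x'y$. The right-hand side has absolute value at most $B^2<A$, hence $x-y=x'-y'\neq0$. Two pairs of positive numbers with the same ratio and the same non-zero difference are equal, and the claim follows.

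The claim shows that $\lambda$ is well defined. It also gives the last assertion of ii), because $a+a'/p\geq\gamma$ implies $a,a'\geq A-B$.

If $\lambda(a/a')\neq0$, then $a\equiv pa'\pmod M$. Hence $a'\not\equiv pa$ and $a+a'\equiv-p^2a'\pmod M$, which proves i). In ii), if $\lambda(a/a')$ or $\lambda(a'/(pa))$ were non-zero, we would have $aa_j\equiv pa'a_i$ or $a'a_j\equiv p^2aa_i\pmod m$ for some $i,j$. Since $m>p^2A^2$ this would be an equality, but its left-hand side is prime to $p$.
\end{proof}

\subsection{The inertia group and its normalizer}
For an $\F_p$-algebra $\Lambda$ let $\bV(\Lambda)=\Lambda^{\Omega}$ and $\bW(\Lambda)=\Lambda^{-\Omega}$ be the modules of vectors indexed by $\Omega$ and by $-\Omega$. Define bilinear maps $\bV\times\bV\to\bW$ by
\[
\beta(y,y')_c=\sum_{a+a'=c}\lambda(a/a')\,y_a\,y'_{a'},\qquad [y,y']=\beta(y,y')-\beta(y',y).
\]
We make $\bP=\bV\times\bW$ into a group by
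\[
(y,z)(y',z')=(y+y',\,z+z'+\beta(y,y')).
\]
The subgroup $\bW$ is central and the commutator map is $[\ ,\ ]$. The formulas $(\Phi y)_{pa}=y_a^p$ and $(\Phi z)_{pc}=z_c^p$ define an endomorphism $\Phi$ of $\bP$.

Let $P$, $V$, $W$ be the groups of fixed points of $\Phi$ in $\bP(\Fb)$, $\bV(\Fb)$, $\bW(\Fb)$. The coordinates $y_1$ and $z_{-1}$ identify $V$ and $W$ with $\F_Q$, so $P$ has order $n=Q^2$. For every $\Fb$-algebra $\Lambda$ we have, as sets,
\begin{equation}\label{tensor}
\bP(\Lambda)=(V\oplus W)\otimes_{\F_p}\Lambda,
\end{equation}
and $\Phi$ acts as the $p$-th power map on the second factor.

The group $T$ of $m$-th roots of unity in $\Fb$ acts on $P$, an element $\zeta$ multiplying the coordinate of index $a$ by $\zeta^a$. The $\F_p[T]$-modules $V$ and $W$ are faithful and irreducible. They are not isomorphic, since their sets of characters are $\Omega$ and $-\Omega$. Raising every coordinate to the $p$-th power gives an automorphism $\varphi$ of $P$ of order $r$, and $\varphi\zeta\varphi^{-1}=\zeta^p$. The groups of Theorem \ref{main} are
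\[
I=P\rtimes T,\qquad G=P\rtimes H,\qquad\text{where } H=T\rtimes\langle\varphi\rangle .
\]
They act faithfully and transitively on the set $P$, on which $P$ acts by left translations and $H$ by automorphisms. In this way they are subgroups of $S_n$.

\begin{lemma}\label{subgroups}
We have $[P,P]=W$, and the only $T$-stable subgroups of $P$ are $1$, $W$ and $P$. The centralizer of $I$ in $S_n$ is trivial.
\end{lemma}

\begin{proof}
The map $[\ ,\ ]$ is non-zero on $\bV(\Fb)$ by Lemma \ref{lambda} i), hence on $V$ by \eqref{tensor}. As $W$ is irreducible, $[P,P]=W$. A subgroup of $P$ which maps onto $V$ contains all commutators, so it is $P$. Any other $T$-stable subgroup lies in $W$, so it is $1$ or $W$. The last assertion holds because the stabilizer $T$ of the point $1\in P$ has no other fixed point.
\end{proof}

Let $C$ and $\cN$ be the centralizer and the normalizer of $T$ in $\Aut(P)$.

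\begin{lemma}\label{normalizer}
The normalizer of $I$ in $S_n$ is $P\rtimes\cN$, and $\cN=C\rtimes\langle\varphi\rangle$. Each $\alpha\in C$ multiplies the coordinate of index $a\in\pm\Omega$ by a constant $\alpha_a\in\F_Q^\times$, where
\begin{equation}\label{alpha}
\alpha_{pa}=\alpha_a^p,\qquad \alpha_a\alpha_{a'}=\alpha_{a+a'}\ \text{ if }a,a'\in\Omega\text{ and }\lambda(a/a')\neq0 .
\end{equation}
The map $\alpha\mapsto\alpha_1$ identifies $C$ with a subgroup of $\F_Q^\times$ containing $T$ and $\F_p^\times$.
\end{lemma}

\begin{proof}
The subgroup $P$ is regular and is characteristic in $I$. So a permutation which fixes the point $1$ normalizes $I$ if and only if it is an automorphism of $P$ normalizing $T$. An element of $\cN$ permutes the characters of $T$ occurring in $V=P/[P,P]$, so it acts on $T$ as a power of $\varphi$. This proves the first sentence.

By Schur's lemma, an element $\alpha\in C$ acts on $V$ and on $W$ by scalars of $\F_Q^\times$, that is, diagonally with $\alpha_{pa}=\alpha_a^p$. It respects $[\ ,\ ]$ on $V$, hence on $\bV(\Fb)$, and by Lemma \ref{lambda} i) this gives \eqref{alpha}. The diagonal map with entries $\alpha_a$ therefore respects $\beta$ and belongs to $C$. It differs from $\alpha$ by a map $(y,z)\mapsto(y,z+\psi(y))$ with $\psi\in\Hom_T(V,W)=0$, so it equals $\alpha$. Since $W=[P,P]$, the action on $W$ is determined by $\alpha_1$. Finally, for $c\in\F_p^\times$ the map $(y,z)\mapsto(cy,c^2z)$ is in $C$.
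\end{proof}

\subsection{The discriminant}
Let $K$ be any local field of residue characteristic $p$, and let $L/K$ be an extension of degree $n$ with inertia group $I$. It is totally ramified, and it is described by a homomorphism $\rho\colon\Gamma_K\to P\rtimes\cN$ with $\rho(\Gamma_K^0)=I$.

The stabilizer of the point $1$ in the image of $\rho$ contains $T$ and normalizes $W$. By Lemma \ref{subgroups}, $L/K$ has exactly one intermediate field and no non-trivial automorphism. The wild inertia group is $P$, and by the same lemma there are numbers $0<u_1\leq u_2$ such that
\begin{equation}\label{filtration}
\rho(\Gamma_K^u)=\begin{cases}P&\text{if }0<mu\leq u_1,\\ W&\text{if }u_1<mu\leq u_2,\\ 1&\text{if }u_2<mu.\end{cases}
\end{equation}
They are the upper breaks of the normal closure of $L$ over the fixed field of $P$. We put
\[
\kappa=\frac{Q-1}m,\qquad d=n-1+\kappa\,(A+Q\gamma).
\]

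\begin{prop}\label{disc}
The number $u_1+Qu_2$ is an integer, and
\[
d(L/K)=n-1+\kappa\,(u_1+Qu_2).
\]
Moreover, $d(L/K)=d$ if and only if $u_1=A$ and $u_2=\gamma$.
\end{prop}

\begin{proof}
The groups $P$ and $W$ have respectively $1$ and $Q$ orbits. By \eqref{artin},
\[
d(L/K)=n-1+\frac{(Q^2-1)u_1+(Q^2-Q)(u_2-u_1)}{m},
\]
which is the stated formula.

By the Hasse--Arf theorem $u_1$ is an integer. Let $\chi$ be an irreducible character of $P$ which is non-trivial on $W$. Applying \eqref{artin} to $\chi$ over the fixed field of $P$, we see that $\chi(1)u_2$ is an integer. The degree $\chi(1)$ is a power of $p$, and $\chi(1)^2\leq[P:W]=p^r$ because $W$ is central. Since $r$ is odd, $Qu_2$ is an integer divisible by $p^{(r+1)/2}$. So is $Q\gamma$, as $p\gamma\in\Z$ and $r\geq3$.

Suppose that $u_1+Qu_2=A+Q\gamma$. Then $u_1\equiv A\pmod{p^{(r+1)/2}}$. From $u_1\leq u_2$ we get $0<u_1\leq\gamma<2A$, so $|u_1-A|<A<\sqrt m<p^{r/2}$. Hence $u_1=A$ and $u_2=\gamma$.
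\end{proof}

\section{The correspondence with the weighted system}\label{corr}

In this section $K=\F_q((\pi))$. Let $t^m=\pi$ and $F=K^{\ur}(t)$, whose completion is $\Fb((t))$. Let $\theta\colon\Gamma_K^0\to T$ be the character $\sigma\mapsto\sigma(t)/t$, and let $\sigma_0\in\Gamma_K$ fix $t$ and induce $x\mapsto x^q$ on $\Fb$.

Fix a continuous homomorphism $\bar\rho\colon\Gamma_K\to\cN$ with $\bar\rho(\Gamma_K^0)=T$. It factors through $\Gal(F/K)\cong T\rtimes\hat\Z$, so it is given by
\begin{equation}\label{rhobar}
\bar\rho|_{\Gamma_K^0}=\theta^k,\qquad \bar\rho(\sigma_0)=\alpha\varphi^f,
\end{equation}
where $k\in(\Z/m\Z)^\times$ and $\alpha\in C$. Every pair $(k,\alpha)$ occurs exactly once. Let $\Gamma_K$ act on $P$ through $\bar\rho$. The lifts $\rho\colon\Gamma_K\to P\rtimes\cN$ of $\bar\rho$, up to conjugation by $P$, are classified by $H^1(\Gamma_K,P)$. We call a lift, or its class, \emph{good} if $\rho(\Gamma_K^0)=I$ and the associated extension of degree $n$ has discriminant exponent $d$. Our aim is the following result.

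\begin{theo}\label{corrtheo}
There is an integer $b\geq0$, independent of $q$ and $\bar\rho$, with the following property. If $k\notin\Omega$ there are no good classes. If $k=1$, the number of good classes is $q^b(q-1)^2|X(\F_q)|$.
\end{theo}

\subsection{Reduced pairs}
By Lemma \ref{normalizer}, $\cN$ acts linearly on $V\oplus W$ and respects $\beta$. Using \eqref{tensor}, we let $\sigma\in\Gamma_K$ act on $\bP(K^{\sep})$ as $\bar\rho(\sigma)\otimes\sigma$, and we denote this action by $\sigma*Y$. It is an action by group automorphisms which commutes with $\Phi$. On the coordinate of index $a$, an element $\sigma\in\Gamma_K^0$ acts by $y_a\mapsto\theta(\sigma)^{ka}\sigma(y_a)$, and $\sigma_0$ acts by $y_a\mapsto\alpha_a\sigma_0(y_a)$.

The coordinate of index $a$ of an invariant vector thus lies in $t^{-ka}K^{\ur}$. We may therefore identify an invariant vector of $\bV$ or of $\bW$ with the sum of its coordinates, and then $\Phi$ becomes the $p$-th power map of $F$. The invariant elements of $\bP(K^{\sep})$ become the pairs of Laurent series
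\begin{equation}\label{pair}
x=\sum_{a\bmod m\,\in\,k\Omega}x_at^{-a},\qquad w=\sum_{c\bmod m\,\in\,-k\Omega}w_ct^{-c}
\end{equation}
whose coefficients lie in $\Fb$ and satisfy
\begin{equation}\label{rational}
\alpha_{a/k}\,x_a^q=x_a,\qquad \alpha_{c/k}\,w_c^q=w_c .
\end{equation}
We call such a series \emph{reduced} if only positive indices prime to $p$ occur in it. The largest of them is its degree, and $\deg0=0$.

\begin{prop}\label{reduced}
For a pair $g=(x,w)$ of reduced series as in \eqref{pair} and \eqref{rational}, choose $Y\in\bP(K^{\sep})$ with $\Phi(Y)=gY$. Sending $g$ to the class of the cocycle $\sigma\mapsto Y^{-1}(\sigma*Y)$ gives a bijection between reduced pairs and $H^1(\Gamma_K,P)$. The corresponding lift satisfies $\rho(\Gamma_K^0)=I$ if and only if $x\neq0$, and in that case $u_1=\deg x$.
\end{prop}

\begin{proof}
The map $Y\mapsto\Phi(Y)Y^{-1}$ is surjective on $\bP(K^{\sep})$, since the equations to be solved are separable. Its fibres are the cosets $YP$. By Hilbert's Theorem 90 the semilinear representations $\bV(K^{\sep})$ and $\bW(K^{\sep})$ have trivial $H^1$, and hence so has $\bP(K^{\sep})$. It follows \cite[Ch.~I, \S5.4]{SeGC} that the rule in the statement identifies $H^1(\Gamma_K,P)$ with the set of invariant elements $g$ modulo the relation $g\sim\Phi(h)gh^{-1}$, where $h$ is invariant.

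The series \eqref{pair} have no constant term, so $\Phi-1$ is injective on them. It is bijective on those with only positive powers of $t$. An invariant monomial $x_{pa}t^{-pa}$ is the image under $\Phi$ of an invariant monomial. Also, a non-zero element of the image of $\Phi-1$ is never reduced. So each invariant series is uniquely the sum of a reduced series and of an element of that image. Adjusting first $x$, and then $w$ by a central $h$, we see that each class contains a reduced pair. If two reduced pairs are related by $h$, the first coordinate of $h$ must vanish, and then so must the second.

Write $Y=(y,z)$. The group $\rho(\Gamma_K^0)\cap P$ is the Galois group of $F(Y)/F$. Its image in $V$ is $T$-stable, so it is $0$ or $V$, and in the second case the group is $P$. If $x=0$ then $y\in V$ and the image is $0$. If $x\neq0$, the sum of the coordinates of $y$ is a root of $Z^p-Z=x$, which defines an extension of $F$ of degree $p$ with break $\deg x$. So the image is $V$, and the unique break $u_1$ of $F(y)/F$ is $\deg x$.
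\end{proof}

\subsection{The second break}
For a vector, $v$ and $v_\nu$ denote the minimum over the coordinates. Let $\partial=-t\,d/dt$.

\begin{prop}\label{break}
Let $k=1$, let $g=(x,w)$ be a reduced pair with $\deg x=A$, and let $Y=(y,z)$ satisfy $\Phi(Y)=gY$. Put $\xi_i=x_{a_i}$ and $\omega=\partial w+[\partial x,y]$. Then
\begin{equation}\label{omega}
\omega=\sum_c c\,w_ct^{-c}+\sum_{h\leq h_0}E_h(\xi)^{1/p}\,t^{-(A+A/p-Mh)}+\omega',\qquad v(\omega')>-\gamma,
\end{equation}
where a term in $t^{-c}$, $c\in\frac1p\Z$, is placed in the coordinate of index $c\bmod m$. Moreover,
\[
u_2=\max\big(A,-v(\omega)\big).
\]
\end{prop}

\begin{proof}
From $\Phi y=x+y$ we get $v(y)\geq-A/p$. In the algebraic closure we can write $y=\Phi^{-1}x+\Phi^{-1}y$, with $v(\Phi^{-1}y)\geq-A/p^2$. By \eqref{gamma}, $v([\partial x,\Phi^{-1}y])>-\gamma$. On the other hand
\[
[\partial x,\Phi^{-1}x]=\sum_{a,a'}a\,\Big(\lambda\Big(\frac{pa}{a'}\Big)-\lambda\Big(\frac{a'}{pa}\Big)\Big)\,x_a\,x_{a'}^{1/p}\,t^{-a-a'/p}.
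\]
By Lemma \ref{lambda} ii), and since $a_i\equiv1\pmod p$, the terms with $a+a'/p\geq\gamma$ are the $c_{ij}\,\xi_i\,\xi_j^{1/p}\,t^{-a_i-a_j/p}$ with $pi+j\leq h_0$. Together with \eqref{gamma} this proves \eqref{omega}.

Put $u=-v(\omega)$. The exponents in the second sum of \eqref{omega} are not integers, so the two sums cannot cancel each other. In particular
\begin{equation}\label{degw}
\deg w\leq\max(u,\gamma).
\end{equation}

We now apply Lemma \ref{taylor} to the coordinates of $Y$. Write $\Delta x=x(S)-x$ and $\Delta w=w(S)-w$, and consider $U=Y^{-1}Y(S)=(\delta,\epsilon)$. Its coordinates are power series in $S$ without constant term, and they converge on $D_\nu$ if and only if those of $Y(S)$ do. We have
\[
\Phi(U)=Y^{-1}g^{-1}g(S)\,Y\cdot U .
\]
By Lemma \ref{lambda} ii), $\beta(x,x)=\beta(x,x(S))=0$, so $g^{-1}g(S)=(\Delta x,\Delta w)$. Therefore
\[
\Phi\delta-\delta=\Delta x,\qquad \Phi\epsilon-\epsilon=\Psi,\qquad\text{where }\Psi=\Delta w+[\Delta x,y]+\beta(\Delta x,\delta).
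\]
As formal series, $\delta=-\sum_{i\geq0}\Phi^i(\Delta x)$ and $\epsilon=-\sum_{i\geq0}\Phi^i(\Psi)$.

Let $\nu$ be rational with $\nu>A$ and $\nu\geq u$. Then $v_\nu(\Delta x)>0$. Hence $\delta$ converges on $D_\nu$, and both $\delta$ and $\beta(\Delta x,\delta)$ have positive $v_\nu$. In $\Delta w+[\Delta x,y]$ the coefficient of $S$ is $-\omega$. All the coefficients have valuation at least $-\max(\deg w,A+A/p)$, which is larger than $-2\nu$ by \eqref{degw} and \eqref{gamma}. So $\Psi=-\omega S+\Psi'$, where $\Psi'$ converges on $D_\nu$ and $v_\nu(\Psi')>0$. It follows that $\epsilon$ converges on $D_\nu$ if and only if
\[
\sum_{i\geq0}\Phi^i(\omega)\,S^{p^i}
\]
does, that is, if and only if $\nu>u$.

By Lemma \ref{taylor}, convergence for all $\nu>\max(A,u)$ gives $u_2\leq\max(A,u)$. If $u>A$, divergence at $\nu=u$ gives $u_2\geq u$. In any case $u_2\geq u_1=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corrtheo}]
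By Propositions \ref{disc} and \ref{reduced}, the good classes correspond to the reduced pairs with $\deg x=A$ and $u_2=\gamma$. The class of $\deg x$ lies in $k\Omega$ and that of $A$ lies in $\Omega$, so there are none if $k\notin\Omega$.

Let $k=1$. By Proposition \ref{break}, a reduced pair is good if and only if $x_a=0$ for $a>A$, $w_c=0$ for $c>\gamma$, and $\xi=(x_{a_i})_i$ satisfies \eqref{solution}. The conditions \eqref{rational} on $\xi$ are $\alpha_{a_i}\xi_i^q=\xi_i$. If $c_{ij}\neq0$, then \eqref{alpha} gives $\alpha_{a_i}^p\alpha_{a_j}=\alpha_{pa_i+a_j}$, which depends only on $pi+j$. So the vector $(\alpha_{a_i})_i$ is admissible, and by Proposition \ref{normalform} there are $q^{b_0}(q-1)^2|X(\F_q)|$ choices for $\xi$.

The remaining coefficients $x_a$ with $a\leq A$, and the coefficients $w_c$ with $c<\gamma$, are subject only to \eqref{rational}, which leaves $q$ choices for each. Their number $b_1$ does not depend on $q$ or $\alpha$, and we take $b=b_0+b_1$.
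\end{proof}

\section{Extensions with prescribed group and discriminant}\label{count}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{disc}, an extension with inertia group $I$ has discriminant exponent $d$ if and only if its filtration is \eqref{filtration} with $u_1=A$ and $u_2=\gamma$. We have already seen that it has exactly one intermediate field. Since $\gamma<m$, the group $\Gamma_K^1$ acts trivially on its normal closure. By Theorem \ref{deligne}, the number of classes of these extensions with any given Galois group depends only on $q$. In counting them we may thus assume that $K=\F_q((\pi))$.

i) The isomorphism classes correspond to the homomorphisms $\rho\colon\Gamma_K\to P\rtimes\cN$ with $\rho(\Gamma_K^0)=I$ and discriminant exponent $d$, up to conjugation by the normalizer $P\rtimes\cN$. This group has order $nr|C|$ and acts freely, by Lemma \ref{subgroups}.

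Each $\rho$ is a good lift of a unique $\bar\rho$, given by a pair $(k,\alpha)$ as in \eqref{rhobar}. By Theorem \ref{corrtheo} we have $k\in\Omega$, and conjugation by $\langle\varphi\rangle$ permutes these $r$ values of $k$ transitively. For $k=1$, each of the $|C|$ choices of $\alpha$ gives $q^b(q-1)^2|X(\F_q)|$ good classes, and each good class consists of $n$ lifts. So the number of homomorphisms $\rho$ is
\[
nr|C|\cdot q^b(q-1)^2|X(\F_q)|,
\]
and i) follows.

ii) The hypothesis implies that $f$ is prime to $3\ell$, hence to $r$. So $\varphi^f$ generates $\langle\varphi\rangle$, $\F_q\cap\F_Q=\F_p$, and $q-1$ is prime to $m$. For $\alpha\in C$ put
\[
G_\alpha=P\rtimes\langle T,\alpha\varphi^f\rangle ,
\]
so that $G_1=G$. The quotient $G_\alpha/I$ is cyclic, and the commutator subgroup of $G_\alpha$ contains $T^{q-1}=T$ and $[P,T]=P$. So this commutator subgroup is $I$.

Over any local field of residue characteristic $p$, an extension with Galois group $G$ has inertia group $I$. Indeed, its inertia group contains $[G,G]=I$. Since $T$ is its own centralizer in $H$, the group $H$ has no non-trivial normal $p$-subgroup, so the wild inertia group lies in $P$. The image of the inertia group in $H$ is then cyclic and contains $T$, so it equals $T$.

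It remains to see which of the extensions counted in i) have Galois group $G$. A good lift with parameters $(1,\alpha)$ has image $G_\alpha$. A permutation conjugating $G_\alpha$ to $G$ normalizes their common commutator subgroup $I$. So $G_\alpha$ is conjugate to $G$ in $S_n$ if and only if $\langle T,\alpha\varphi^f\rangle$ is conjugate to $H$ in $\cN$.

By Lemma \ref{normalizer}, $C$ is cyclic and $C\cap\F_q^\times=\F_p^\times$. Hence $C_0=C^{q-1}$ has index $p-1$ in $C$ and equals $C^{p-1}$; it contains $T$. The subgroup $C_0\langle\varphi\rangle$ is normal in $\cN$ and contains $H$, so conjugacy to $H$ forces $\alpha\in C_0$. Conversely, if $\alpha=c^{q-1}$ with $c\in C$, then $c\,\alpha\varphi^fc^{-1}=\varphi^f$. Thus the Galois group is $G$ for exactly a fraction $1/(p-1)$ of the values of $\alpha$. Since all values of $\alpha$ have the same number of good lifts, ii) follows.
\end{proof}

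\begin{remark}
Some condition on $f$ is needed in ii). The quotient $G/I$ is generated by a Frobenius element, which acts on $T$ by the $q$-th power, so $G$ can only occur when $q$ generates $\Omega$. For arbitrary $f$, the proof shows that the extensions in i) are divided among the possible Galois groups in proportions which depend only on $f$ modulo $r$.
\end{remark}

We now pass to the normal closures. Put $\tilde d=mrd+(m-1)r$.

\begin{corollary}\label{galois}
If $f$ is prime to $3(p^2+p+1)$, the number of Galois extensions of $K$ in $K^{\sep}$ with group isomorphic to $G$ and discriminant exponent $\tilde d$ is
\[
\frac{q^b(q-1)^2}{p-1}\,|X(\F_q)| .
\]
\end{corollary}

\begin{proof}
The subgroup $P$ is characteristic in $G$. By the Schur--Zassenhaus theorem a complement of $P$ meets $I$ in a conjugate of $T$, which it normalizes. The normalizer of $T$ in $G$ is $H$, so all complements are conjugate to $H$. Hence a Galois extension $\tilde L/K$ with group isomorphic to $G$ is the normal closure of exactly one isomorphism class of extensions $L$ of degree $n$ with Galois group $G\subseteq S_n$.

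The restriction to $P$ of the regular representation of $G$ is $mr$ times that of the permutation representation of degree $n$. By \eqref{artin},
\[
d(\tilde L/K)=(mrn-r)+mr\big(d(L/K)-n+1\big)=mr\,d(L/K)+(m-1)r ,
\]
and we conclude by Theorem \ref{main} ii).
\end{proof}

Serre \cite{Se78} showed that a random Eisenstein polynomial of degree $n$ over $K$ defines a given isomorphism class $[L]$ with probability $q^{-(d(L/K)-n+1)}/|\Aut(L/K)|$. His mass formula says that these numbers add up to $1$. Let $\mu_K(I)$ be the part of the sum coming from the extensions with inertia group $I$, whatever their discriminant.

\begin{corollary}\label{mass}
Let $e_0\geq1$, and choose $m$ so large that $\kappa\geq r(2e_0+3)$. For every $p$-adic field $K$ of absolute ramification index at most $e_0$, the number $\mu_K(I)$ has a finite expansion in base $q^\kappa$, and its digit in position $A+Q\gamma$ after the point is $q^b(q-1)^2|X(\F_q)|$.

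If $f$ is prime to $3(p^2+p+1)$, the same holds for the probability that the Galois group is $G$, with the digit divided by $p-1$.
\end{corollary}

\begin{proof}
Such a choice of $m$ is possible because $\kappa=(p^r-1)/m$ and $r=3m/M$. By Proposition \ref{disc}, $\mu_K(I)=\sum_{j\geq1}N_jq^{-\kappa j}$, where $N_j$ is the number of isomorphism classes with $u_1+Qu_2=j$. In view of Theorem \ref{main}, both assertions follow once we show that $\sum_jN_j<q^\kappa$.

There are at most $m|C|$ homomorphisms $\bar\rho\colon\Gamma_K\to\cN$ with inertia image $T$. For each of them $H^0(\Gamma_K,V)=0$, and $|H^2(\Gamma_K,V)|\leq Q$ by local duality. Tate's Euler characteristic formula \cite[Ch.~II, \S5]{SeGC} then gives $|H^1(\Gamma_K,V)|\leq Q^{[K:\Q_p]+1}$, and the same holds for $W$. As $W$ is central, $|H^1(\Gamma_K,P)|\leq Q^{2[K:\Q_p]+2}$. Counting as in the proof of Theorem \ref{main}, we find
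\[
\sum_jN_j\leq\frac mr\,Q^{2[K:\Q_p]+2}<Q^{2[K:\Q_p]+3}\leq q^{r(2e_0+3)}\leq q^\kappa .\qedhere
\]
\end{proof}

\begin{corollary}\label{hard}
Fix a prime $p$. Given a finite solvable group by a polycyclic presentation, and an integer written in binary, it is NP-hard to decide whether $\Q_p$ has a Galois extension with that group and that discriminant exponent. It is \#P-hard to compute the number of such extensions.
\end{corollary}

\begin{proof}
A Boolean circuit made of NAND gates gives a system of quadratic equations over $\F_p$. It has an equation $z^2=z$ for each input, an equation $z''=1-zz'$ for each gate, and an equation setting the output equal to $1$. The $\F_p$-points of the resulting scheme $X$ correspond to the satisfying assignments. Deciding whether there is one is NP-complete, and counting them is \#P-complete \cite{Val}. By Corollary \ref{galois}, $\Q_p$ has exactly $p^b(p-1)|X(\F_p)|$ Galois extensions with group $G$ and discriminant exponent $\tilde d$.

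It remains to see that $G$, $\tilde d$ and $b$ can be computed in polynomial time. Taking the smallest allowed values of $A$ and $m$, the integers $h_0$, $A$, $m$, $r$ and $b$ are bounded by a polynomial in the size of the circuit, and $\tilde d$ has $O(r)$ digits. We construct $\F_Q$, with a primitive $m$-th root of unity, by factoring the $m$-th cyclotomic polynomial over $\F_p$. Bases of $V$ and $W$, a generator of $T$, and $\varphi$ form a polycyclic generating sequence of $G$ of length $2r+2$. Its relations are obtained from the formula for $\beta$ by arithmetic in $\F_Q$.
\end{proof}

\begin{thebibliography}{GJKPRR}

\bibitem[AS02]{AS} A.~Abbes and T.~Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem[Abr98]{Ab} V.~A. Abrashkin, \emph{A ramification filtration of the Galois group of a local field. III}, Izv. Math. \textbf{62} (1998), 857--900.

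\bibitem[BB03]{BB} P.~Belkale and P.~Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. \textbf{116} (2003), 147--188.

\bibitem[Dal12]{Da12} C.~S. Dalawat, \emph{Serre's ``formule de masse'' in prime degree}, Monatsh. Math. \textbf{166} (2012), 73--92.

\bibitem[Dal16]{Da16} C.~S. Dalawat, \emph{Wildly primitive extensions}, arXiv:1608.04183.

\bibitem[DD07]{DD} I.~Del Corso and R.~Dvornicich, \emph{The compositum of wild extensions of local fields of prime degree}, Monatsh. Math. \textbf{150} (2007), 271--288.

\bibitem[DDM17]{DDM} I.~Del Corso, R.~Dvornicich and M.~Monge, \emph{On wild extensions of a $p$-adic field}, J. Number Theory \textbf{174} (2017), 322--342.

\bibitem[Del84]{De} P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 119--157.

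\bibitem[Eld23]{El} G.~G. Elder, \emph{Upper ramification sequences of nonabelian extensions of degree $p^3$ in characteristic $p$}, arXiv:2303.01984.

\bibitem[GJKPRR]{fam} J.~Gu\`ardia-Rubies, J.~W. Jones, K.~Keating, S.~Pauli, D.~P. Roberts and D.~Roe, \emph{Families of $p$-adic fields}, arXiv:2507.02360.

\bibitem[GS25]{GS} F.~Gundlach and B.~Seguin, \emph{Counting two-step nilpotent wildly ramified extensions of function fields}, arXiv:2502.18207.

\bibitem[HK04]{HK} X.-D. Hou and K.~Keating, \emph{Enumeration of isomorphism classes of extensions of $p$-adic fields}, J. Number Theory \textbf{104} (2004), 14--61.

\bibitem[Kra66]{Kr} M.~Krasner, \emph{Nombre des extensions d'un degr\'e donn\'e d'un corps $\mathfrak p$-adique}, Les tendances g\'eom\'etriques en alg\`ebre et th\'eorie des nombres, CNRS, Paris, 1966, 143--169.

\bibitem[Mn\"e88]{Mn} N.~E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

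\bibitem[Mon11]{Mo} M.~Monge, \emph{Determination of the number of isomorphism classes of extensions of a $\mathfrak p$-adic field}, J. Number Theory \textbf{131} (2011), 1429--1434.

\bibitem[Mnt23]{Mon} S.~Monnet, \emph{Counting wildly ramified quartic extensions with prescribed discriminant and Galois closure group}, arXiv:2304.03154.

\bibitem[Pat15]{Pa} M.~R. Pati, \emph{Extensions of degree $p^\ell$ of a $p$-adic field}, arXiv:1511.02040.

\bibitem[PS17]{PS} S.~Pauli and B.~Sinclair, \emph{Enumerating extensions of $(\pi)$-adic fields with given invariants}, Int. J. Number Theory \textbf{13} (2017), 2007--2038.

\bibitem[Ser78]{Se78} J.-P. Serre, \emph{Une ``formule de masse'' pour les extensions totalement ramifi\'ees de degr\'e donn\'e d'un corps local}, C. R. Acad. Sci. Paris \textbf{286} (1978), A1031--A1036.

\bibitem[Ser79]{SeLF} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics \textbf{67}, Springer, 1979.

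\bibitem[Ser97]{SeGC} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Sha47]{Sh} I.~R. Shafarevich, \emph{On $p$-extensions}, Mat. Sbornik \textbf{20} (1947), 351--363.

\bibitem[Vak06]{Va} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem[Val79]{Val} L.~G. Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. \textbf{8} (1979), 410--421.

\bibitem[Yam95]{Ya} M.~Yamagishi, \emph{On the number of Galois $p$-extensions of a local field}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2373--2380.

\end{thebibliography}

\end{document}
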